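\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\let\wt\widetilde
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\uo}{\underline{\omega}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hubbard--Boltzmann equation]{Large-time asymptotics for the \\
matrix-valued Hubbard--Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
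Thermalization is proved for the spatially homogeneous Hubbard--Boltzmann equation. This matrix-valued kinetic equation describes weakly interacting spin-$\frac12$ fermions on the lattice $\Z^d$. In every dimension $d\ge 2$, each solution either is stationary or converges exponentially fast to the Fermi--Dirac state with the same particle number, spin, and energy. The initial datum is only required to obey the Pauli principle. Global well-posedness, previously known for $d\ge 3$, is extended to $d=2$. The proof rests on a linear inequality between the relative entropy and its production, which degenerates at empty and at filled states. Adapting an idea from volume-filling cross-diffusion systems, we apply a Poincar\'e inequality to nonlinear functions of the degenerate Pauli factors. In a second step, we divide only by averages of these factors.
\end{abstract}

\maketitle


\section{Introduction}

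This note shows that the kinetic equation of the weakly interacting Hubbard model thermalizes in every dimension $d\ge 2$. The equation was formally derived in \cite{FLMS13}. It describes fermions with spin hopping on a lattice, such as electrons in a crystal. Global well-posedness for $d\ge 3$ was established by Lukkarinen, Mei, and Spohn \cite{LMS15}. To our knowledge, the convergence to equilibrium has remained open, even without a rate; see \cite{Luk17} for a discussion of the problem. There are three obstacles. The values of the unknown are matrices that do not commute. The equation contains a principal value integral, for which only $L^2$ bounds are available. Finally, the entropy production degenerates wherever a state is empty or filled. The last feature is a volume-filling effect in momentum space, and one step of our treatment adapts an idea that Chen, J\"ungel, Lin, and Liu \cite{CJLL23} developed for cross-diffusion systems.

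The unknown is the Wigner matrix $W(t,k)\in\C^{2\times 2}$, where $k\in\T^d=\R^d/\Z^d$. By the Pauli principle, $W(t)$ belongs to the set $\dom$ of measurable functions on $\T^d$ whose values are Hermitian matrices with $0\le W\le 1$. It solves
\begin{equation}\label{1.eq}
  \pa_t W = \cC[W] - \ii\big[H[W],W\big]\quad\mbox{for }t>0, \quad W(0)=W^0,
\end{equation}
where the collision operator and the effective Hamiltonian are the $L^2(\T^d)$ limits
\begin{align}
  \cC[W](k_1) &= \lim_{\eps\to 0}\pi\int_{\T^{2d}}\delta_\eps(\uo)
  \big(\wt W_1W_3J[\wt W_2W_4] - W_1\wt W_3J[W_2\wt W_4] + \mbox{h.c.}\big)dk_2dk_3,
  \label{1.C} \\
  H[W](k_1) &= -\lim_{\eps\to 0}\frac12\int_{\T^{2d}}\frac{\uo}{\uo^2+\eps^2}
  \big(W_3J[\wt W_2W_4] + \wt W_3J[W_2\wt W_4] + \mbox{h.c.}\big)dk_2dk_3. \label{1.H}
\end{align}
Here and below, a subscript $j\in\{1,2,3,4\}$ on a function means evaluation at $k_j$, a tilde means the complement $\wt W=1-W$, ``h.c.'' is the Hermitian conjugate of the preceding terms, and
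\begin{align*}
  & k_4=k_1+k_2-k_3, \quad \uo=\omega_1+\omega_2-\omega_3-\omega_4, \\
  & J[A]=(\tr A)1-A, \quad \delta_\eps(s)=\frac{\eps}{\pi(s^2+\eps^2)}.
\end{align*}
The Hubbard model has the nearest-neighbor dispersion relation
\begin{equation}\label{1.nn}
  \omega(k) = -\sum_{i=1}^d\cos(2\pi k^i), \quad k=(k^1,\ldots,k^d).
\end{equation}
We write $|A|$ for the Hilbert--Schmidt norm and $\|\cdot\|_p$ for the norm of $L^p(\T^d)$. Our assumptions are as follows:
\begin{itemize}
\item[\bf (H1)] Dispersion relation: $\omega:\T^d\to\R$ is real analytic, and its Fourier coefficients $\widehat\omega(m)$ are nonzero for two linearly independent vectors $m\in\Z^d$. For each $k_1$, the function $(k_2,k_3)\mapsto\uo$ has finitely many critical points.
\item[\bf (H2)] Collision rate: There exist $1<p<\infty$ and $C_0>0$ such that for all $k_1\in\T^d$, $\eps>0$, $\phi\in L^p(\T^d)$, and $j=2,3$,
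$$
  \int_{\T^{2d}}|\phi(k_j)|\delta_\eps(\uo)dk_2dk_3 \le C_0\|\phi\|_p.
$$
\item[\bf (H3)] Initial datum: $W^0\in\dom$.
\end{itemize}
We verify in Lemma \ref{lem.nn} that \eqref{1.nn} satisfies Hypotheses (H1)--(H2) for all $d\ge 2$.

The conserved quantities are the matrix $\int W dk$, which encodes particle number and spin, and the energy $\int\omega\tr Wdk$. For $V\in\dom$, let $\cK(V)$ be the set of all $W\in\dom$ that share these quantities with $V$.

\begin{theorem}[Global existence]\label{thm.ex}
Assume (H1)--(H3). The limits \eqref{1.C}--\eqref{1.H} exist for all $W\in\dom$, and \eqref{1.eq} has a unique solution $W\in C^1([0,\infty);L^2(\T^d))$ with values in $\dom$. It satisfies $W(t)\in\cK(W^0)$ for $t\ge 0$, and it depends continuously on $W^0$ in $L^2(\T^d)$, locally uniformly in time.
\end{theorem}

For \eqref{1.nn} with $d\ge 3$, this is the main result of \cite{LMS15}. That work does not cover the square lattice $d=2$.

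We call $W\in\dom$ {\em stationary} if the right-hand side of \eqref{1.eq} vanishes. Examples are the {\em Fermi--Dirac states}
$$
  M(k) = \big(1+e^{\beta\omega(k)-\Lambda}\big)^{-1}, \quad \beta\in\R,\quad
  \Lambda=\Lambda^*\in\C^{2\times 2},
$$
and the {\em fully polarized states}, for which $\int Wdk$ has the eigenvalue $0$ or $1$. In the latter case, one spin band is empty or filled. The entropy is
$$
  S(W) = -\int_{\T^d}\tr h(W)dk, \quad h(s)=s\log s+(1-s)\log(1-s).
$$
It is nonnegative, and it vanishes exactly when $W(k)$ is a projection for a.e.\ $k$. The entropy production was computed in \cite{FMS12}. To state it, let $W=\lambda^+P^++\lambda^-P^-$ be a measurable spectral decomposition with rank-one projections $P^\pm$, and set
$$
  \langle A,B\rangle = \tr(AJ[B]) = \tr A\tr B-\tr(AB).
$$
For $a\in\{+,-\}^4$, we abbreviate $\lambda_j=\lambda^{a_j}(k_j)$, $P_j=P^{a_j}(k_j)$, and
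$$
  X=\lambda_1\lambda_2\wt\lambda_3\wt\lambda_4, \quad
  Y=\wt\lambda_1\wt\lambda_2\lambda_3\lambda_4, \quad
  \kappa=\langle P_1,P_2\rangle\langle P_3,P_4\rangle\in[0,1].
$$
With the collision measure $d\mu=\lim_{\eps\to 0}\delta_\eps(\uo)dk_1dk_2dk_3$, the entropy production is
\begin{equation}\label{1.sigma}
  \sigma(W) = \frac{\pi}{4}\int\sum_a\kappa(X-Y)\log\frac{X}{Y}d\mu\in[0,\infty].
\end{equation}
A summand is set to zero if $\kappa(X-Y)=0$. The sum is independent of the chosen decomposition. Our main result reads as follows.

\begin{theorem}[Large-time asymptotics]\label{thm.time}
Assume (H1)--(H3); for instance, let $\omega$ be given by \eqref{1.nn} with $d\ge 2$.
\begin{itemize}
\item[\rm (i)] Every stationary state is diagonal in a basis independent of $k$. It is a Fermi--Dirac state, or it is fully polarized, or it has zero entropy.
\item[\rm (ii)] For every Fermi--Dirac state $M$ and every $S_0>0$, there exists $\gamma>0$ such that
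\begin{equation}\label{1.eep}
  \sigma(W)\ge\gamma\big(S(M)-S(W)\big)\quad\mbox{for all }W\in\cK(M)
  \mbox{ with }S(W)\ge S_0.
\end{equation}
\item[\rm (iii)] If $W^0$ is not stationary, then $\cK(W^0)$ contains exactly one Fermi--Dirac state $M$, the solution has positive entropy for $t>0$, and
$$
  \|W(t)-M\|_2\le Ce^{-\gamma_0t}\quad\mbox{for }t\ge 0.
$$
The rate $\gamma_0>0$ depends only on $\omega$ and $M$. The constant $C$ depends in addition on a positive lower bound for $S(W(1))$, for instance on $S(W^0)$ if this is positive.
\end{itemize}
\end{theorem}

Since $W$ is bounded, the convergence is exponential in $L^r(\T^d)$ for all $r<\infty$. The constants come from compactness arguments and are not explicit. The condition $d\ge 2$ is natural, since the nearest-neighbor chain has additional conservation laws and nonthermal steady states \cite{FMS12}. The lower bound for the entropy in \eqref{1.eep} cannot be omitted; see Remark \ref{rem.drift}.

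The commutator in \eqref{1.eq} does not change the entropy, so the main task is to prove \eqref{1.eep}. For scalar equations, one can pull the factor $\wt\lambda_1\wt\lambda_2\wt\lambda_3\wt\lambda_4$ out of the entropy production and use classical inequalities for $\lambda/\wt\lambda$ \cite{Bor24}. This requires a pointwise distance from saturation, which we do not have. The same difficulty appears in \cite{CJLL23}, where the entropy production contains a factor $q(u_0)$ that vanishes when no free space is left. The remedy found there is to apply convex Sobolev inequalities to $q(u_0)$ and to its products with the unknowns. One then divides only by the average of $q(u_0)$, which is positive by mass conservation. The first of our two steps adapts this idea, and the second resembles it in dividing only by an average.

First, we apply a functional inequality to a nonlinear function of the degenerate factor. Our replacement for the convex Sobolev inequality is the nonlocal Poincar\'e inequality
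$$
  \int_{\T^d}\bigg|\phi-\int_{\T^d}\phi dk\bigg|^2dk
  \le C_E\int 1_E(k_2)1_E(k_4)|\phi_1-\phi_3|^2d\mu,
$$
which holds for {\em every} set $E$ of positive measure. If $\sigma(W)=0$, the spins turn out to be aligned, $W=\diag(f,g)$. We choose for $E$ a set on which one band is partially filled, and we take $\phi=\log(q+\eps)$, where $q$ is a Pauli factor of the other band. The right-hand side is then bounded uniformly in $\eps$, although $q$ may vanish a priori. Since the conserved average of $q$ is positive, we obtain $\log q\in L^2(\T^d)$, and this identifies $W$ (see Lemma \ref{lem.key}).

Second, we estimate products instead of quotients. We write $\cC[W]=\{\wt W,\cG\}-\{W,\cL\}$, where $\{\cdot,\cdot\}$ is the anticommutator and the matrices $\cG$, $\cL$ are averages of the Pauli factors of the collision partners. The entropy production controls this difference without any weight. We divide only by the average $\cG+\cL$, which depends compactly on $W$ and is positive definite at $M$. A quartic term remains that is not compact. It has a favorable sign, even though the form $\langle\cdot,\cdot\rangle$ is indefinite. The use of such a sign is due to Liu and Lu \cite{LiLu23} in the scalar case.

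We end the introduction with related work. Exponential relaxation for Hubbard chains was observed numerically in \cite{FMS12,FMS13}. The convergence theorems we are aware of concern scalar equations. For the homogeneous Boltzmann--Fermi--Dirac equation in $\R^3$, the equilibria were classified in \cite{Lu01}. Strong convergence without a rate was shown in \cite{LuWe03} for high temperatures and in \cite{LiLu23} for all temperatures. Inequalities of Cercignani type away from saturation were derived in \cite{Bor24}, and they lead to algebraic rates for small quantum parameters \cite{BoLo24}. Recent results for fermions in contact with a thermal background can be found in \cite{AlLo26,Tos26}.


\section{Proof of Theorem \ref{thm.ex}}

We first check the hypotheses for the Hubbard model. The letters $c$, $C$ denote positive constants that may change from line to line.

\begin{lemma}\label{lem.nn}
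If $d\ge 2$, the function \eqref{1.nn} satisfies (H1) and (H2) with $p=3$.
\end{lemma}

\begin{proof}
The Fourier coefficients at the unit vectors are nonzero. At a critical point of $(k_2,k_3)\mapsto\uo$, we have $\na\omega(k_2)=\na\omega(k_3)=\na\omega(k_4)$. Thus $k_3^i,k_4^i\in\{k_2^i,\frac12-k_2^i\}$, and so $k_1^i\in\{k_2^i,\frac12-k_2^i,-3k_2^i\}$ modulo one. This leaves finitely many points and proves (H1).

Fix $k_1$ and $j\in\{2,3\}$. We write $k=k_j\in[0,1)^d$ and denote the other integration variable by $k'$. If $k'$ is uniformly distributed, the addition formulas show that $\uo$ has the same law as
$$
  \omega(k_1)+(-1)^j\omega(k)+\sum_{i=1}^dA^i\cos\theta^i, \quad
  A^i=\begin{cases} 2\cos(\pi(k^i+k_1^i)) & \mbox{if }j=2, \\
  2\sin(\pi(k^i-k_1^i)) & \mbox{if }j=3, \end{cases}
$$
with independent, uniformly distributed angles $\theta^i$. Let $\varrho$ be the density of $A^1\cos\theta^1+A^2\cos\theta^2$. Then $\int\delta_\eps(\uo)dk'$ is the average of $\varrho(y)$, where
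$$
  y=\alpha-\omega(k_1)-(-1)^j\omega(k)-\sum_{i\ge 3}A^i\cos\theta^i,
$$
over $\theta^3,\ldots,\theta^d$ and over $\alpha$ with respect to $\delta_\eps(\alpha)d\alpha$. By the H\"older and Minkowski inequalities, it suffices to bound $k\mapsto\varrho(y)$ in $L^{3/2}$, uniformly in $k_1$, $\alpha$, and the angles.

The density of $A\cos\theta$ for $0<|A|\le 2$ is supported in $[-2,2]$ and bounded by $|A|^{-1/2}(|s-A|^{-1/2}+|s+A|^{-1/2})$. Convolving two such functions gives
$$
  \varrho(y)\le C|A^1A^2|^{-1/2}\sum_{\pm,\pm}\bigg(1+\log_+\frac{1}{|y\pm A^1\pm A^2|}\bigg).
$$
The prefactor is uniformly bounded in $L^r$ for each $r<2$. With $z=e^{\ii\pi k^1}$, the expression $z^2(y\pm A^1\pm A^2)$ is a quartic polynomial in $z$ with leading coefficient $\pm\frac12$. Its modulus is therefore $\frac12\prod_{l=1}^4|z-z_l|$, where $z_l\in\C$ are independent of $k^1$. Hence, the logarithms are bounded in $L^r(dk^1)$ for each $r<\infty$, uniformly in all other variables. H\"older's inequality finishes the proof.
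\end{proof}

\subsection{Study of the collision measure}

Set $d\nu^\eps_{k_1}=\delta_\eps(\uo)dk_2dk_3$ and $d\mu^\eps=d\nu^\eps_{k_1}dk_1$. The measure $\mu^\eps$ is invariant under the exchanges
\begin{equation}\label{2.sym}
  k_1\leftrightarrow k_2, \quad k_3\leftrightarrow k_4, \quad
  (k_1,k_2)\leftrightarrow(k_3,k_4),
\end{equation}
and $\nu_{k_1}^\eps$ is invariant under the second one. In particular, (H2) also holds for $j=4$.

\begin{lemma}\label{lem.mu}
{\rm (i)} For each $k_1$, the measures $\nu^\eps_{k_1}$ converge weakly to a measure $\nu_{k_1}$ on $\{\uo=0\}$, and $\int|\phi_j|d\nu_{k_1}\le C_0\|\phi\|_p$ for $j=2,3,4$. For $\phi,\psi,\chi\in L^\infty(\T^d)$, the function
$$
  T(\phi,\psi,\chi)(k_1)=\int\phi_2\psi_3\chi_4d\nu_{k_1}
$$
is continuous, and it is the uniform limit of the same integrals with respect to $\nu_{k_1}^\eps$.

{\rm (ii)} The measure $d\mu=d\nu_{k_1}dk_1$ is the weak limit of $\mu^\eps$. It is invariant under \eqref{2.sym}, and
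\begin{equation}\label{2.two}
  \int|\phi_i\psi_j|d\mu\le C_0\|\phi\|_1\|\psi\|_p\quad\mbox{for }i\neq j.
\end{equation}

{\rm (iii)} If two arguments of $T$ are fixed and bounded by one, then $T$ is a compact operator on $L^2(\T^d)$ in the remaining argument, with norm at most $C_0$.
\end{lemma}

\begin{proof}
Let $F(k_1,k_2,k_3)$ be continuous and $I_\eps(k_1)=\int Fd\nu^\eps_{k_1}$. Fix $k_1^*$ and $\eta>0$. By (H1), there is a continuous function $0\le\vartheta\le 1$ with $\|\vartheta\|_p\le\eta$ such that $\vartheta(k_2)=1$ near all critical points $(k_2,k_3)$ belonging to $k_1^*$. For $k_1$ close to $k_1^*$, we can use $\uo$ as a local coordinate on the support of $1-\vartheta_2$. Therefore, the image of $F(1-\vartheta_2)dk_2dk_3$ under $\uo$ has a bounded density, which is jointly continuous in $k_1$ and the energy variable. Its integral against $\delta_\eps$ converges as $(k_1,\eps)\to(k_1^*,0)$. By (H2), the contribution of $F\vartheta_2$ is at most $C_0\eta\|F\|_\infty$. Since $\eta$ is arbitrary, $I_\eps(k_1)$ has a limit as $(k_1,\eps)\to(k_1^*,0)$, for every $k_1^*$. Thus $I_\eps$ converges uniformly to a continuous function.

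This defines $\nu_{k_1}$ and $\mu$. The bound (H2) passes to the limit for continuous $\phi$, so the marginals of $\nu_{k_1}$ have densities with $L^{p'}$ norm at most $C_0$, where $p'=p/(p-1)$. The claims on $T$ in (i) follow by approximating its arguments in $L^p$ by uniformly bounded continuous functions. The symmetries pass to the limit as well, and they reduce \eqref{2.two} to the case $i=1$.

For (iii), let $\varrho$ be the density of the $(k_1,k_j)$ marginal of $\mu$. It is symmetric, and $\|\varrho(k,\cdot)\|_{p'}\le C_0$. The operator has an integral kernel bounded by $\varrho$, so its norm is at most $C_0$ by Schur's test. The part of the kernel on $\{\varrho\le R\}$ is a Hilbert--Schmidt kernel. By Schur's test again, the remainder has norm at most $C_0^{p'}R^{1-p'}$, which vanishes as $R\to\infty$.
\end{proof}

As in \cite{LMS15}, we also use Fourier variables. For real-valued $F\in L^\infty(\T^{2d})$ and $\phi\in L^\infty(\T^d)$, and for $(t,x)\in\R\times\Z^d$, let
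$$
  U_F=\int_{\T^{2d}}F(k_1,k_2)e^{2\pi\ii x\cdot(k_1+k_2)-\ii t(\omega_1+\omega_2)}dk_1dk_2,
  \quad u_\phi=\int_{\T^d}\phi e^{2\pi\ii x\cdot k-\ii t\omega}dk.
$$
Then $U_{\phi\otimes\psi}=u_\phi u_\psi$. We write $F_{ij}=F(k_i,k_j)$. Parseval's identity in the variable $k_1+k_2=k_3+k_4$ gives
\begin{equation}\label{2.pars}
  \int_{\T^{3d}}F_{12}G_{34}e^{-\ii t\uo}dk_1dk_2dk_3=\sum_{x\in\Z^d}U_F\overline{U_G}.
\end{equation}
We multiply by $e^{-\eps|t|}/(2\pi)$ and integrate over $t$. The left-hand side becomes $\int F_{12}G_{34}d\mu^\eps$. It converges to $\int F_{12}G_{34}d\mu$, because the two-point marginals of $\mu^\eps$ are bounded in $L^{p'}$, so that $F$ and $G$ can be approximated by continuous functions. Monotone convergence for $F=G$ and polarization yield
\begin{equation}\label{2.four}
  \int F_{12}G_{34}d\mu=\frac{1}{2\pi}\int_\R\sum_{x\in\Z^d}U_F\overline{U_G}dt.
\end{equation}
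In particular,
\begin{equation}\label{2.bil}
  \|u_\phi u_\psi\|_{L^2(\R\times\Z^d)}^2=2\pi\int_{\T^d}\phi\,T(\psi,\phi,\psi)dk
  \le 2\pi C_0\|\phi\|_2^2\|\psi\|_\infty^2.
\end{equation}

\begin{lemma}\label{lem.four}
{\rm (i)} It holds that $\int F_{12}F_{34}d\mu\ge 0$ for real-valued $F\in L^\infty(\T^{2d})$. If $F\ge 0$ and the integral vanishes, then $F=0$ a.e. In particular, a property of $(k_1,k_2)$ that holds $\mu$-a.e.\ also holds a.e.\ in $\T^{2d}$.

{\rm (ii)} Let four sequences $(\phi^{j,n})_n$, $j=1,\ldots,4$, be bounded in $L^\infty(\T^d)$. If one of them is independent of $n$ and another one converges weakly to zero, then $\int\prod_{j}\phi^{j,n}(k_j)d\mu\to 0$.

{\rm (iii)} If $\phi^n,\psi^n,\chi^n$ are bounded in $L^\infty(\T^d)$ and converge weakly to $\phi,\psi,\chi$, then $T(\phi^n,\psi^n,\chi^n)\to T(\phi,\psi,\chi)$ weakly in $L^2(\T^d)$. The convergence is strong if one of the sequences is independent of $n$.
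\end{lemma}

\begin{proof}
Part (i) follows from \eqref{2.four}, since $U_F$ is continuous in $t$ and $U_F(0,0)=\int F$.

In (ii), we may assume that all functions are real. Let $\psi$ be the fixed function and $\phi^n\rightharpoonup 0$. By \eqref{2.four}, \eqref{2.bil}, and the Cauchy--Schwarz inequality, the integral is bounded by $C\|u_{\phi^n}u_\psi\|_{L^2}$. This tends to zero by \eqref{2.bil}, because $T(\psi,\cdot,\psi)$ is compact.

For (iii), we write $\Delta^n=T(\phi^n,\psi^n,\chi^n)-T(\phi,\psi,\chi)$ as a telescoping sum, test with a bounded function, and apply (ii). If one sequence is independent of $n$, we may use $\overline{\Delta^n}$ as the test function.
\end{proof}

\subsection{Gain and loss terms}

For $2\times 2$ matrices, $J[A]$ is the adjugate of $A$. Therefore,
\begin{equation}\label{2.alg}
  J[AB]=J[B]J[A], \quad AJ[B]+BJ[A]=J[A]B+J[B]A=\langle A,B\rangle 1.
\end{equation}
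On Hermitian matrices, $J$ exchanges the two eigenvalues. Thus $J[B]\ge 0$ and $\langle A,B\rangle\ge 0$ for $A,B\ge 0$. By Lemma \ref{lem.mu}, the limit \eqref{1.C} exists. Symmetrizing in $k_3\leftrightarrow k_4$ and using \eqref{2.alg} (a similar reduction appears in \cite{LuMe15}), we find that
\begin{equation}\label{2.C}
  \cC[W]=\{\wt W,\cG\}-\{W,\cL\}=2\cG-\{\cN,W\}, \quad \cN=\cG+\cL,
\end{equation}
with the positive semidefinite matrices
$$
  \cG[W]=\frac\pi2\int\langle W_3,W_4\rangle J[\wt W_2]d\nu_{k_1}, \quad
  \cL[W]=\frac\pi2\int\langle\wt W_3,\wt W_4\rangle J[W_2]d\nu_{k_1}.
$$
The cubic terms cancel in $\cN$ and in $H$:
\begin{align}\label{2.NH}
  & \cN[W]=\frac\pi2\int Bd\nu_{k_1}, \quad
  H[W]=-\lim_{\eps\to 0}\frac12\int_{\T^{2d}}\frac{\uo}{\uo^2+\eps^2}Bdk_2dk_3, \\
  & \mbox{where }B=\langle W_3,W_4\rangle 1+(2-\tr W_3-\tr W_4)J[W_2]. \nonumber
\end{align}
Inserting the spectral decomposition into \eqref{2.C} gives
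\begin{equation}\label{2.spec}
  \cC[W](k_1)=\frac\pi2\int\sum_a(Y-X)\langle P_3,P_4\rangle\{P_1,J[P_2]\}d\nu_{k_1}.
\end{equation}
For $\Phi=\varphi^+P^++\varphi^-P^-$ with bounded real $\varphi^\pm$, and with $\varphi_j=\varphi^{a_j}(k_j)$, the symmetries \eqref{2.sym} then imply that
\begin{equation}\label{2.weak}
  \int_{\T^d}\tr(\Phi\,\cC[W])dk
  =-\frac\pi4\int\sum_a\kappa(X-Y)(\varphi_1+\varphi_2-\varphi_3-\varphi_4)d\mu.
\end{equation}

\begin{lemma}\label{lem.lip}
The limit \eqref{1.H} exists. The maps $\cG,\cL,H:\dom\to L^2(\T^d)$ are Lipschitz continuous with respect to $\|\cdot\|_2$.
\end{lemma}

\begin{proof}
For $\cG$ and $\cL$, this follows from Lemma \ref{lem.mu} (iii). Define $T^\eps$ like $T$, with $d\nu_{k_1}$ replaced by $\uo(\uo^2+\eps^2)^{-1}dk_2dk_3$. For real bounded functions, \eqref{2.pars} gives
$$
  \int_{\T^d}\xi\,T^\eps(\phi,\psi,\chi)dk=\frac{\ii}{2}\int_\R\operatorname{sign}(t)e^{-\eps|t|}
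  \sum_{x\in\Z^d}u_\xi u_\phi\overline{u_\psi u_\chi}dt.
$$
We pair $u_\xi$ with one of the other factors and apply the Cauchy--Schwarz inequality and \eqref{2.bil}. This shows that $\|T^\eps(\phi,\psi,\chi)\|_2\le C\|\phi\|_2\|\psi\|_\infty\|\chi\|_\infty$ uniformly in $\eps$, and the $L^2$ norm may equally be placed on $\psi$ or $\chi$. In the same way,
$$
  \|(T^\eps-T^{\eps'})(\phi,\psi,\chi)\|_2\le C\|\phi\|_\infty
  \big\|(e^{-\eps|t|}-e^{-\eps'|t|})u_\psi u_\chi\big\|_{L^2(\R\times\Z^d)}\to 0
$$
as $\eps,\eps'\to 0$. The entries of the regularized Hamiltonian are linear combinations of such trilinear terms, which proves the lemma.
\end{proof}

\subsection{Fixed-point argument}

We freeze the coefficients in a way that preserves the Pauli principle, in the spirit of \cite{Dol94,LMS15}. Let $V\in C([0,t_0];\dom)$, where $\dom$ carries the $L^2$ metric, and set $A=\cN[V]+\ii H[V]$. For a.e.\ $k$, the function $A(\cdot,k)$ is integrable in time, so the linear equation
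$$
  \pa_tW=2\cG[V]-AW-WA^*, \quad W(0)=W^0,
$$
has a unique absolutely continuous solution. If $\mathcal R(t,s)$ is the propagator of $-A$, then
$$
  W(t)=\mathcal R(t,0)W^0\mathcal R(t,0)^*
  +2\int_0^t\mathcal R(t,s)\cG[V(s)]\mathcal R(t,s)^*ds\ge 0.
$$
Since $\pa_t\wt W=2\cL[V]-A\wt W-\wt WA^*$, we also have $\wt W\ge 0$. The equation then shows that $W\in C([0,t_0];\dom)$.

Let $W'$ be the solution associated with $V'$, and let $Z=W-W'$. Because of $\tr(Z(AZ+ZA^*))=2\tr(\cN[V]Z^2)\ge 0$, we have
$$
  \pa_t|Z|^2\le C|Z|\big(|\cG[V]-\cG[V']|+|A-A'|\big).
$$
Hence, by Lemma \ref{lem.lip},
$$
  \|Z(t)\|_2\le\|Z(0)\|_2+C\int_0^t\|V-V'\|_2ds.
$$
Banach's fixed-point theorem and Gronwall's lemma give global existence, uniqueness, and continuous dependence. By Lemma \ref{lem.lip} and dominated convergence, the right-hand side of \eqref{1.eq} is continuous in time with values in $L^2(\T^d)$, so $W$ is of class $C^1$.

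The energy is conserved by \eqref{2.weak} with $\varphi^\pm=\omega$, since commutators have zero trace. Next, \eqref{2.sym} and \eqref{2.alg} yield
$$
  \int_{\T^d}\cC[W]dk=\frac\pi2\int\big(\langle W_3,W_4\rangle\langle\wt W_1,\wt W_2\rangle
  -\langle\wt W_3,\wt W_4\rangle\langle W_1,W_2\rangle\big)1\,d\mu=0.
$$
Finally, $[B,W_1]=(2-\tr W_3-\tr W_4)[W_1,W_2]$ is odd under $k_1\leftrightarrow k_2$, and therefore $\int[H[W],W]dk=0$. Theorem \ref{thm.ex} is proved.


\section{Proof of Theorem \ref{thm.time}}

We start with the inequality announced in the introduction.

\begin{lemma}[Poincar\'e inequality]\label{lem.poi}
Let $E\subset\T^d$ be a Borel set of positive measure. Then $T(1_E,1,1_E)$ has a positive minimum, and there exists $C_E>0$ such that for all real $\phi\in L^2(\T^d)$ with average $\bar\phi$,
$$
  \|\phi-\bar\phi\|_2^2\le C_E\,\mathcal E(\phi), \quad\mbox{where }
  \mathcal E(\phi)=\int 1_E(k_2)1_E(k_4)|\phi_1-\phi_3|^2d\mu.
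$$
\end{lemma}

\begin{proof}
The function $w=T(1_E,1,1_E)$ is continuous. We fix $k_1$ and show that $w(k_1)>0$ by looking at collisions with a small momentum transfer $\ell$, where $k_3=k_1-\ell$ and $k_4=k_2+\ell$. At $\ell=0$, we have $\uo=0$ and $\na_\ell\uo=\na\omega(k_1)-\na\omega(k_2)$. Since $\omega$ is analytic, periodic, and not constant, the level sets of $\na\omega$ are null sets. Hence, $E$ has a density point $k^*$ with $\na\omega(k^*)\neq\na\omega(k_1)$. Suppose that the last components differ.

By the implicit function theorem, the set $\{\uo=0\}$ is given near $(k_2,\ell)=(k^*,0)$ by a smooth function $\ell=\ell(k_2,\ell')$ of $k_2$ and $\ell'=(\ell^1,\ldots,\ell^{d-1})$, with $\ell(k_2,0)=0$. On this graph, $\nu_{k_1}$ equals $|\pa\uo/\pa\ell^d|^{-1}dk_2d\ell'$. Thus, for a small ball $O$ around $k^*$ and small $\eta>0$,
$$
  w(k_1)\ge c\int_{|\ell'|<\eta}\int_O1_E(k)1_E\big(k+\ell(k,\ell')\big)dkd\ell'.
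$$
As $\ell'\to 0$, the maps $k\mapsto k+\ell(k,\ell')$ tend to the identity in $C^1(\overline O)$. The inner integral therefore tends to $|E\cap O|>0$, and $w(k_1)>0$.

With the compact operator $K\phi=T(1_E,\phi,1_E)$, we have $\mathcal E(\phi)=2\int\phi(w\phi-K\phi)dk$. Suppose that $\mathcal E(\phi)=0$, and let $\chi=1_{\{\phi>s\}}$ for some $s\in\R$. Then $\chi_1=\chi_3$ holds $\mu$-a.e.\ on $\{k_2,k_4\in E\}$, so $\chi=K\chi/w$ a.e. The right-hand side is continuous by Lemma \ref{lem.mu}, and it takes only the values $0$ and $1$. Hence $\chi$ is constant for every $s$, and so is $\phi$.

If the inequality were false, there would exist $\phi^n$ with zero average, $\|\phi^n\|_2=1$, and $\mathcal E(\phi^n)\to 0$. Since $\mathcal E$ is convex and continuous, every weak limit point is constant and thus zero. Then $K\phi^n\to 0$ strongly and $\int w(\phi^n)^2dk\to 0$, a contradiction.
\end{proof}

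\subsection{Study of the entropy}

\begin{lemma}\label{lem.ent}
For all $W\in\dom$, it holds that
\begin{equation}\label{3.Csigma}
  \|\cC[W]\|_2^2\le C\sigma(W),
\end{equation}
and $\cC[W]=0$ implies that $\sigma(W)=0$. Solutions to \eqref{1.eq} satisfy
\begin{equation}\label{3.ei}
  S(W(s))+\int_s^t\sigma(W(r))dr\le S(W(t))\quad\mbox{for }0\le s<t.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $J[P_2]=1-P_2$ is a projection, so $|P_1J[P_2]|^2=\langle P_1,P_2\rangle$. We infer from \eqref{2.spec} that
$$
  |\cC[W](k_1)|\le\pi\int\sum_a\kappa^{1/2}|X-Y|d\nu_{k_1}.
$$
Since $(X-Y)^2\le(X-Y)\log(X/Y)$ for $X,Y\in[0,1]$, the Cauchy--Schwarz inequality gives \eqref{3.Csigma}.

For $0<\eps<1$, let $h_\eps(s)=(s+\eps)\log(s+\eps)+(1-s+\eps)\log(1-s+\eps)$. By \eqref{2.weak},
$$
  \sigma_\eps(W):=-\int_{\T^d}\tr\big(h_\eps'(W)\cC[W]\big)dk
  =\frac\pi4\int\sum_a\kappa(X-Y)\log\frac{X_\eps}{Y_\eps}d\mu,
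$$
where $X_\eps$, $Y_\eps$ are obtained from $X$, $Y$ by adding $\eps$ to each of the four factors. We have $|X_\eps-X|+|Y_\eps-Y|\le C\eps$ and $|\log(X_\eps/Y_\eps)|\le 4\log(2/\eps)$, so the integrand is at least $-C\eps\log(2/\eps)$. It converges pointwise to the integrand of \eqref{1.sigma}. Fatou's lemma shows that $\sigma(W)\le\liminf_{\eps\to 0}\sigma_\eps(W)$, which proves the second claim.

Since $h'_\eps(W)$ commutes with $W$, we have $\tr(h_\eps'(W)[H,W])=0$. Thus, along a solution, $(d/dt)\int\tr h_\eps(W)dk=-\sigma_\eps(W)$. We integrate in time and use Fatou's lemma once more to obtain \eqref{3.ei}.
\end{proof}

\begin{lemma}\label{lem.rel}
Let $M$ be a Fermi--Dirac state. There exists $C>0$ such that
$$
  2\|W-M\|_2^2\le S(M)-S(W)\le C\|W-M\|_2^2\quad\mbox{for }W\in\cK(M).
$$
In particular, $M$ is the only Fermi--Dirac state in $\cK(M)$.
\end{lemma}

\begin{proof}
The function $h^*(s|r)=h(s)-h(r)-h'(r)(s-r)$ satisfies
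$$
  2(s-r)^2\le h^*(s|r)\le\frac{(s-r)^2}{r(1-r)},
$$
since $h''\ge 4$ and $\log y\le y-1$. Because of $h'(M)=\Lambda-\beta\omega$, the integral of $\tr(h'(M)(W-M))$ vanishes. Writing $M=\sum_bm^bQ^b$ for the spectral decomposition, we obtain
$$
  S(M)-S(W)=\int_{\T^d}\sum_{a,b=\pm}h^*(\lambda^a|m^b)\tr(P^aQ^b)dk.
$$
The claim follows, since $\sum_{a,b}(\lambda^a-m^b)^2\tr(P^aQ^b)=|W-M|^2$ and the eigenvalues $m^b$ stay away from $0$ and $1$.
\end{proof}

\subsection{Alignment of spins and collision invariants}

\begin{lemma}\label{lem.diag}
For $W\in\dom$, the following are equivalent: {\rm (a)} $W$ is stationary; {\rm (b)} $\cC[W]=0$; {\rm (c)} $\sigma(W)=0$; {\rm (d)} $W=\diag(f,g)$ in an orthonormal basis independent of $k$, and
\begin{equation}\label{3.db}
  f_1g_2\wt f_3\wt g_4=\wt f_1\wt g_2f_3g_4\quad\mu\mbox{-a.e.}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.ent}, (a) implies (c), and (b) is equivalent to (c). If $W$ is diagonal in a fixed basis, we can choose $P^\pm$ to be constant. Then $\kappa=1$ if $a_1\neq a_2$ and $a_3\neq a_4$, and $\kappa=0$ otherwise. By \eqref{2.sym}, condition (c) is then equivalent to \eqref{3.db}. Moreover, $H[W]$ is diagonal, so (d) implies (a). It remains to show that (c) forces $W$ to be diagonal.

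We order the eigenvalues such that $\lambda^+\ge\lambda^-$ and introduce the four vectors
$$
  \xi^{ab}(k_1,k_2)=\langle P_1^a,P_2^b\rangle
  \big(\lambda_1^a\lambda_2^b,\ \wt\lambda_1^a\wt\lambda_2^b\big)\in\R^2, \quad a,b=\pm.
$$
Condition (c) states that $\det(\xi^{ab}(k_1,k_2),\xi^{a'b'}(k_3,k_4))=0$ holds $\mu$-a.e.\ for all signs. Let $F$ be the indicator function of the set of pairs at which the four vectors span $\R^2$. Then $F_{12}F_{34}=0$ $\mu$-a.e., and Lemma \ref{lem.four} (i) gives $F=0$ a.e. Since $\langle P_1^+,P_2^+\rangle=\langle P_1^-,P_2^-\rangle=\frac12|P_1^+-P_2^+|^2$, it follows for a.e.\ $(k_1,k_2)$ that
$$
  0=\det(\xi^{++},\xi^{--})=\frac14|P_1^+-P_2^+|^4
  \big(\lambda_1^+\wt\lambda_1^-\lambda_2^+\wt\lambda_2^-
  -\wt\lambda_1^+\lambda_1^-\wt\lambda_2^+\lambda_2^-\big).
$$
In view of $\lambda^+\wt\lambda^--\wt\lambda^+\lambda^-=\lambda^+-\lambda^-$, the last bracket is positive if both points lie in $\{\lambda^+>\lambda^-\}$. Hence $P^+$ is a.e.\ constant on this set. On its complement, $W$ is a multiple of the identity.
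\end{proof}

By \eqref{2.sym}, relation \eqref{3.db} is symmetric in $f$ and $g$. It holds for Fermi--Dirac states. It also holds for fully polarized states, which have the form $\diag(f,0)$ or $\diag(f,1)$. The next lemma is a two-component version of a result of Spohn \cite{Spo06}. We include a proof in our setting.

\begin{lemma}\label{lem.inv}
Let $\phi,\psi\in L^2(\T^d)$ be real and $\phi_1+\psi_2=\phi_3+\psi_4$ $\mu$-a.e. Then there exists $b\in\R$ such that $\phi-b\omega$ and $\psi-b\omega$ are constant.
\end{lemma}

\begin{proof}
Exchanging $k_1$ and $k_2$ shows that $(\phi-\psi)_1=(\phi-\psi)_2$ $\mu$-a.e. By Lemma \ref{lem.four} (i), $\phi-\psi$ is constant. Thus $F_{12}=F_{34}$ $\mu$-a.e., where $F_{12}=\phi_1+\phi_2$.

We use the coordinates $k=k_1$ and $K=k_1+k_2$ on $\T^{2d}$ and set $e=\omega(k)+\omega(K-k)$. For $1\le i,j\le d$, consider the vector field $(\pa_ie)\pa_j-(\pa_je)\pa_i$, with derivatives taken with respect to $k$. It is divergence free, and its flow $\Psi_s$ preserves $K$ and $e$. Acting on $(k_1,k_2)$ with $(k_3,k_4)$ fixed, the flow therefore preserves $\mu^\eps$ and $\mu$. It follows that $(F\circ\Psi_s)_{12}=F_{34}=F_{12}$ $\mu$-a.e., and hence $F\circ\Psi_s=F$ a.e. Differentiating at $s=0$ gives, in the sense of distributions,
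$$
  \big(\na\omega(k_1)-\na\omega(k_2)\big)\wedge\big(\na\phi(k_1)-\na\phi(k_2)\big)=0.
$$
We take the Fourier coefficient at $(m,n)$ with $m,n\neq 0$. Only the mixed terms contribute:
$$
  \big(\widehat\omega(m)\widehat\phi(n)-\widehat\omega(n)\widehat\phi(m)\big)\,m\wedge n=0.
$$
Thus $\widehat\phi/\widehat\omega$ has the same value $b$ at the two vectors from (H1). Every $n\neq 0$ is linearly independent of one of them, so $\widehat\phi(n)=b\widehat\omega(n)$. Since $\phi$ and $\omega$ are real, so is $b$.
\end{proof}

\subsection{Key lemma}

We now remove the degeneracy by applying the Poincar\'e inequality to functions of the Pauli factors. Together with Lemma \ref{lem.diag}, the following result proves Theorem \ref{thm.time} (i).

\begin{lemma}\label{lem.key}
Let $W\in\dom$ satisfy $\cC[W]=0$ and $S(W)>0$. If $W$ is not fully polarized, it is a Fermi--Dirac state.
\end{lemma}

\begin{proof}
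By Lemma \ref{lem.diag}, $W=\diag(f,g)$ satisfies \eqref{3.db}. Since $S(W)>0$, we may assume, exchanging $f$ and $g$ if necessary, that $E=\{\delta\le g\le 1-\delta\}$ has positive measure for some $\delta>0$. For $k_2,k_4\in E$, relation \eqref{3.db} gives $\wt f_1f_3\le\delta^{-2}f_1\wt f_3$, and therefore
$$
  \wt f_1=\wt f_1f_3+\wt f_1\wt f_3\le\delta^{-2}(f_1+\wt f_1)\wt f_3=\delta^{-2}\wt f_3.
$$
The same argument applies with $k_1$ and $k_3$ exchanged, and with $f$ and $\wt f$ exchanged. Let $q$ be either $f$ or $\wt f$, and let $\phi^\eps=\log(q+\eps)$ for $0<\eps<1$. We have shown that
$$
  |\phi^\eps_1-\phi^\eps_3|\le 2\log(1/\delta)\quad\mu\mbox{-a.e.\ on }\{k_2,k_4\in E\}.
$$
By Lemma \ref{lem.poi}, $\|\phi^\eps-\bar\phi^\eps\|_2\le C$ uniformly in $\eps$.

Since $W$ is not fully polarized, the average $\bar q$ is positive. The set $\{q\ge\bar q/2\}$ then has positive measure, and $\phi^\eps$ is uniformly bounded on it. Consequently, $\bar\phi^\eps$ and $\|\phi^\eps\|_2$ are bounded, and Fatou's lemma yields $\log q\in L^2(\T^d)$.

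In particular, $0<f<1$ a.e., so we can repeat the argument with the roles of $f$ and $g$ reversed. Thus $\phi=\log(f/\wt f)$ and $\psi=\log(g/\wt g)$ belong to $L^2(\T^d)$. Taking the logarithm in \eqref{3.db} and applying Lemma \ref{lem.inv} finishes the proof.
\end{proof}

\subsection{The entropy--entropy production inequality}

In this subsection, $M$ is a fixed Fermi--Dirac state. Its eigenvalues stay away from $0$ and $1$, and the total mass of $\nu_{k}$ is bounded from below by Lemma \ref{lem.poi} with $E=\T^d$. Hence, there exists $c_M>0$ such that
\begin{equation}\label{3.N}
  \cN[M](k)\ge c_M1\quad\mbox{for all }k\in\T^d.
\end{equation}

\begin{lemma}\label{lem.comp}
Let $W^n\in\cK(M)$ satisfy $S(W^n)\ge S_0>0$ and $\|\cC[W^n]\|_2\to 0$. Then $W^n\to M$ strongly in $L^2(\T^d)$.
\end{lemma}

\begin{proof}
Let $W\in\cK(M)$ be the weak limit of a subsequence. The entropy is concave and continuous on $\dom$, so $S(W)\ge S_0$. By Lemma \ref{lem.four} (iii), $\cG[W^n]\to\cG[W]$ weakly. Each monomial of $B$ in \eqref{2.NH} depends on at most two of the variables $k_2,k_3,k_4$, so the same lemma shows that $\cN[W^n]\to\cN[W]$ strongly. We conclude from \eqref{2.C} that $\cC[W]=0$. No element of $\cK(M)$ is fully polarized. Lemmas \ref{lem.key} and \ref{lem.rel} thus give $W=M$, and the whole sequence $Z^n=W^n-M$ converges weakly to zero.

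Because of $\cC[M]=0$, we can write
$$
  \{\cN[M],Z^n\}=2\cG[W^n]-2\cG[M]-\{\cN[W^n]-\cN[M],W^n\}-\cC[W^n].
$$
We multiply by $Z^n$, take the trace, and integrate. The last three terms vanish in the limit, and \eqref{3.N} leads to
$$
  2c_M\|Z^n\|_2^2\le\pi\int\langle Z^n_1,\wt M_2-Z^n_2\rangle
  \langle M_3+Z_3^n,M_4+Z_4^n\rangle d\mu+o(1).
$$
By Lemma \ref{lem.four} (ii), all terms containing a factor $M$ or $\wt M$ tend to zero. Hence,
$$
  2c_M\|Z^n\|_2^2+\pi\int\langle Z_1^n,Z_2^n\rangle\langle Z_3^n,Z_4^n\rangle d\mu\le o(1).
$$
The integral is nonnegative by Lemma \ref{lem.four} (i), which proves the claim.
\end{proof}

\begin{lemma}\label{lem.loc}
There exist $c,\eta>0$ such that $\|\cC[W]\|_2\ge c\|W-M\|_2$ for all $W\in\cK(M)$ with $\|W-M\|_2\le\eta$.
\end{lemma}

\begin{proof}
The difference $Z=W-M$ belongs to the space $\mathcal V$ of Hermitian $L^2$ functions with $\int Zdk=0$ and $\int\omega\tr Zdk=0$. We split $\cC[M+Z]=LZ+R(Z)$, where $LZ$ collects the terms of first order. The integrand of $\cC$ is affine in each $W_j$, and $Z$ is bounded. Thus $|R(Z)|\le C\sum_{i<j}\int|Z_i||Z_j|d\nu_{k_1}$, and by \eqref{2.two},
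$$
  \|R(Z)\|_2^2\le C\sum_{i<j}\int|Z_i|^2|Z_j|^2d\mu
  \le C\|Z\|_2^2\,\big\||Z|^2\big\|_p\le C\|Z\|_2^{2+2/p}.
$$
It therefore suffices to show that $\|LZ\|_2\ge c\|Z\|_2$ on $\mathcal V$. By \eqref{2.C} and Lemma \ref{lem.mu} (iii), $L$ is a compact perturbation of $Z\mapsto-\{\cN[M],Z\}$, which is invertible by \eqref{3.N}. So we only need to prove that $L$ is injective on the closed subspace $\mathcal V$.

Let $Z\in\mathcal V$ with $LZ=0$. In an eigenbasis of $\Lambda$, we write
$$
  M=\begin{pmatrix} f & 0 \\ 0 & g\end{pmatrix}, \quad
  Z=\begin{pmatrix} f\wt f\phi & \rho\zeta \\ \rho\overline\zeta & g\wt g\psi\end{pmatrix},
  \quad\mbox{where }\rho=f\wt g,
$$
and label the entries by $\uparrow$ and $\downarrow$. The function $\zeta$ enters the diagonal of $\cC[M+Z]$ only at second order. With $\Pi=f_1g_2\wt f_3\wt g_4=\wt f_1\wt g_2f_3g_4>0$, we compute from \eqref{2.C} that
$$
  (LZ)^{\uparrow\uparrow}=2\pi\int\Pi(\phi_3+\psi_4-\phi_1-\psi_2)d\nu_{k_1}.
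$$
The entry $(LZ)^{\downarrow\downarrow}$ is obtained by exchanging $(f,\phi)$ and $(g,\psi)$. By \eqref{2.sym},
$$
  0=\int_{\T^d}\big(\phi(LZ)^{\uparrow\uparrow}+\psi(LZ)^{\downarrow\downarrow}\big)dk
  =-\pi\int\Pi(\phi_1+\psi_2-\phi_3-\psi_4)^2d\mu.
$$
Lemma \ref{lem.inv} and the definition of $\mathcal V$ now imply that
$$
  \int_{\T^d}(f\wt f\phi^2+g\wt g\psi^2)dk
  =\int_{\T^d}(\phi Z^{\uparrow\uparrow}+\psi Z^{\downarrow\downarrow})dk=0,
$$
so $\phi=\psi=0$.

For the off-diagonal entry, the identity $\{A,J[A']\}^{\uparrow\downarrow}=A^{\uparrow\downarrow}\tr A'-(A')^{\uparrow\downarrow}\tr A$ gives
$$
  (LZ)^{\uparrow\downarrow}=\frac\pi2\int(\alpha_1\rho_2\zeta_2-\alpha_2\rho_1\zeta_1)d\nu_{k_1},
  \quad\alpha_j=\langle M_3,M_4\rangle\tr\wt M_j+\langle\wt M_3,\wt M_4\rangle\tr M_j.
$$
Set $z=g/\wt g$, and note that $\tau=g\wt f/\rho$ is a positive constant. Then
$$
  \tr M=\rho(2z+1+\tau), \quad \tr\wt M=\rho\Big(\frac{2\tau}{z}+1+\tau\Big), \quad
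  \langle M_3,M_4\rangle=\frac{z_1z_2}{\tau}\langle\wt M_3,\wt M_4\rangle,
$$
where the last identity uses $\uo=0$. Hence $\alpha_j=\rho_j\Theta$ for $j=1,2$, where
$$
  \Theta=\langle\wt M_3,\wt M_4\rangle\Big(2z_1+2z_2+(1+\tau)\Big(1+\frac{z_1z_2}{\tau}\Big)\Big)>0
$$
is symmetric in $k_1$ and $k_2$. Testing $(LZ)^{\uparrow\downarrow}=0$ with $\overline\zeta$, we find that $\int\Theta\rho_1\rho_2|\zeta_1-\zeta_2|^2d\mu=0$. By Lemma \ref{lem.four} (i), $\zeta$ is constant, and $\int\rho\zeta dk=0$ forces $\zeta=0$.
\end{proof}

Let $S_0>0$. By Lemma \ref{lem.comp}, $\|\cC[W]\|_2$ has a positive lower bound on the set of all $W\in\cK(M)$ with $S(W)\ge S_0$ and $\|W-M\|_2\ge\eta$. Since $\dom$ is bounded, Lemma \ref{lem.loc} then shows that $\|W-M\|_2\le C\|\cC[W]\|_2$ for all $W\in\cK(M)$ with $S(W)\ge S_0$. Lemma \ref{lem.rel} and \eqref{3.Csigma} give
$$
  S(M)-S(W)\le C\|W-M\|_2^2\le C\|\cC[W]\|_2^2\le C\sigma(W),
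$$
which is Theorem \ref{thm.time} (ii).

\subsection{Convergence in $L^2(\T^d)$}

Suppose that $W^0$ is not stationary. By Lemma \ref{lem.diag}, $\cC[W^0]\neq 0$ and $W^0$ is not fully polarized. Hence, no element of $\cK(W^0)$ is fully polarized. Since $t\mapsto\cC[W(t)]$ is continuous, \eqref{3.Csigma} and \eqref{3.ei} imply that $S(W(t))>0$ for $t>0$.

The set $\cK(W^0)$ is weakly compact and $S$ is weakly upper semicontinuous, so $S$ attains its maximum at some $M\in\cK(W^0)$, and $S(M)>0$. The solution starting from $M$ stays in $\cK(W^0)$ and cannot gain entropy. By \eqref{3.Csigma}, \eqref{3.ei}, and continuity, $\cC[M]=0$. Thus $M$ is a Fermi--Dirac state by Lemma \ref{lem.key}, and it is the only one in $\cK(W^0)$ by Lemma \ref{lem.rel}.

Let $y(t)=S(M)-S(W(t))$ and $0<S_0\le S(W(1))$. Inequalities \eqref{1.eep} and \eqref{3.ei} give
$$
  y(t)+\gamma\int_s^ty(r)dr\le y(s)\quad\mbox{for }1\le s<t,
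$$
and therefore $y(t)\le S(M)e^{-\gamma(t-1)}$ for $t\ge 1$. In particular, $S(W(t))\ge S(M)/2$ for $t\ge t_1:=1+(\log 2)/\gamma$. Let $2\gamma_0$ be the constant in \eqref{1.eep} that belongs to the level $S(M)/2$. It depends only on $\omega$ and $M$. Repeating the argument from time $t_1$ on and using Lemma \ref{lem.rel}, we arrive at
$$
  2\|W(t)-M\|_2^2\le y(t)\le S(M)e^{-2\gamma_0(t-t_1)}\quad\mbox{for }t\ge t_1.
$$
The same bound is trivial for $t<t_1$. This completes the proof of Theorem \ref{thm.time}.

\begin{remark}[Drifting Fermi seas]\label{rem.drift}\rm
The states of zero entropy in Theorem \ref{thm.time} (i) need not be ground states. Let $\omega$ be given by \eqref{1.nn}, let $O=(-\frac18,\frac18)^d$, and let $v\in\R^d$ satisfy $0<|v|\le d^{-1/2}$. We define
$$
  E=\{k\in O:\omega(k)+d<v\cdot k\}, \quad W=\diag(1_E,1_E).
$$
If $k_1,k_2\in E$ and $\uo=0$, then $\omega_3+d$ and $\omega_4+d$ are smaller than $1/4$, so $k_3,k_4\in O$. The relation $k_1+k_2=k_3+k_4$ then holds in $\R^d$. The collision thus conserves $\omega-v\cdot k$, and $k_3$ or $k_4$ lies in $E$. Consequently, both sides of \eqref{3.db} vanish, and $W$ is stationary.

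The set $E$ is open, nonempty, and disjoint from $-E$. Hence $\frac12(W(k)+W(-k))$ belongs to $\cK(W)$ and has positive entropy. The maximization argument above shows that $\cK(W)$ contains a Fermi--Dirac state $M$. Since $\sigma(W)=0<S(M)-S(W)$, inequality \eqref{1.eep} fails for $S_0=0$. Moreover, by continuous dependence, the solution with datum $(1-s)W+sM$ stays near $W$ for an arbitrarily long time if $s>0$ is small. So the constant $C$ in Theorem \ref{thm.time} (iii), unlike the rate, cannot depend on the conserved quantities alone.
\qed\end{remark}


\end{document}
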